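\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Compactness via monotonicity without deformations:\\ a short proof of two nonsmooth minimax theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the mountain pass and symmetric mountain pass theorems of Byeon, Ikoma, Malchiodi and Mari, which concern lower semicontinuous functionals that need not satisfy the Palais--Smale condition. Hypotheses and conclusions are unchanged. Bounded almost critical points are obtained by applying Ekeland's principle to the map and the parameter simultaneously. The divergence of the minimax values is deduced directly from the Borsuk--Ulam theorem, under fewer assumptions than before. We use no deformation lemma, no genus theory and no differentiability of the minimax values.
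\end{abstract}

\noindent\textbf{MSC2020:} 58E05; 58E35; 35A15; 35B38.

\smallskip
\noindent\textbf{Keywords:} Szulkin functionals; monotonicity trick; Ekeland's principle; Borsuk--Ulam theorem.

\section{Introduction and main abstract results}

Throughout, $(X,\|\cdot\|)$ is a real Banach space. We study the functionals
\[
I_\lambda \equiv \lambda\Psi-\Phi \ : \ X\to(-\infty,\infty] \quad (\lambda>0), \qquad I\equiv I_1,
\]
under the standing assumptions
\begin{itemize}
\item[$(\Psi_1)$] $\Psi:X\to[0,\infty]$ is convex, lower semicontinuous and vanishes at $0$;
\item[$(\Phi_1)$] $\Phi\in C^1(X,\R)$.
\end{itemize}
We write $D(\Psi)\equiv\{\Psi<\infty\}$. The motivating example is the action of the Born--Infeld equation
\begin{equation}\label{BI}
\operatorname{div}\left(\frac{Du}{\sqrt{1-|Du|^2}}\right)+f(u)=0\qquad\text{in }\R^n,
\end{equation}
whose convex part is set equal to $\infty$ unless $|Du|\le1$. The appropriate notion of criticality is due to Szulkin \cite{Sz}.

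\begin{definition}
We call $u\in D(\Psi)$ a \emph{critical point} of $I_\lambda$ when
\[
\lambda\big(\Psi(v)-\Psi(u)\big)-\Phi'(u)(v-u)\ge0\qquad\text{for every }v\in X.
\]
\end{definition}

For \eqref{BI}, a Pohozaev identity bounds the critical points of bounded energy, but it says nothing about Palais--Smale sequences. Byeon, Ikoma, Malchiodi \& Mari \cite{BIMM} showed that a bound on exact critical points is enough. Their hypotheses are the following.
\begin{itemize}
\item[$(\Psi_2)$] $\Psi(u)\to\infty$ as $\|u\|\to\infty$.
\item[$(\Psi_3)$] For $u_j,u\in D(\Psi)$, the conditions $u_j\rightharpoonup u$ and $\Psi(u_j)\to\Psi(u)$ imply $\|u_j-u\|\to0$.
\item[$(\Phi_2)$] From each bounded sequence in $X$ one can extract a subsequence $\{u_j\}$ that converges weakly to some $u\in X$ and satisfies
\[
\liminf_{j\to\infty}\Phi'(u_j)(v-u_j)\ge\Phi'(u)(v-u)\qquad\text{for every }v\in X.
\]
\item[(IB)] Whenever $0<a\le b<\infty$ and $c\in\R$, the following set is bounded:
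\[
\bigcup_{\lambda\in[a,b]}\big\{u \mid u\text{ is a critical point of }I_\lambda,\ I_\lambda(u)\le c\big\}.
\]
\end{itemize}

The first theorem requires a mountain pass geometry that is uniform near $\lambda=1$:
\begin{itemize}
\item[(MP)] for some $\rho_0>0$, $\bar\e\in(0,1)$ and $u_0\in X$ with $\|u_0\|>\rho_0$,
\[
\alpha_0\equiv\inf_{\|u\|=\rho_0}I_{1-\bar\e}(u)>0,\qquad I_{1+\bar\e}(0)\le0,\qquad I_{1+\bar\e}(u_0)\le0 .
\]
\end{itemize}
The associated class of paths and minimax value are
\[
\Gamma_0\equiv\{\gamma\in C([0,1],X)\mid\gamma(0)=0,\ \gamma(1)=u_0\},\qquad
c_0\equiv\inf_{\gamma\in\Gamma_0}\sup_{[0,1]}I\circ\gamma .
\]

\begin{thm}[{\cite[Theorem 1.6]{BIMM}}]\label{mpt}
Under $(\Psi_1)$--$(\Psi_3)$, $(\Phi_1)$, $(\Phi_2)$, {\rm(IB)} and {\rm(MP)}, the functional $I$ has a critical point at level $c_0$.
\end{thm}

For the second theorem, let $\DD^k$ denote the closed unit ball of $\R^k$, and consider the conditions
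\begin{itemize}
\item[(E)] $\Psi$ and $\Phi$ are even;
\item[(SMP)] for some $\rho_0>0$, $\bar\e\in(0,1)$ and odd maps $\pi_k\in C(\partial\DD^k,X)$, $k=1,2,\dots$,
\[
\alpha_0\equiv\inf_{\|u\|=\rho_0}I_{1-\bar\e}(u)>0,\qquad
\min_{\partial\DD^k}\|\pi_k\|>\rho_0,\qquad
\sup_{\partial\DD^k}I_{1+\bar\e}\circ\pi_k<0 .
\]
\end{itemize}
For $k\ge1$ put
\[
\Gamma_k\equiv\{\gamma\in C(\DD^k,X)\mid\gamma\text{ is odd},\ \gamma|_{\partial\DD^k}=\pi_k\},\qquad
c_k\equiv\inf_{\gamma\in\Gamma_k}\sup_{\DD^k}I\circ\gamma .
\]

\begin{thm}[{\cite[Theorem 1.7]{BIMM}}]\label{smt}
Under $(\Psi_1)$--$(\Psi_3)$, $(\Phi_1)$, $(\Phi_2)$, {\rm(IB)}, {\rm(E)} and {\rm(SMP)}, the functional $I$ has a critical point at level $c_k$ for each $k\ge1$, and $c_k\to\infty$. In particular, $I$ has infinitely many critical points.
\end{thm}

These are the main results of \cite{BIMM}, and our purpose is to prove them in a simpler way. Their application to \eqref{BI} in \cite[Section 2]{BIMM} uses only the two statements, and we do not repeat it. Besides elementary functional analysis, we need two classical facts.

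\medskip\noindent
\textbf{Ekeland's principle} \cite{Ek}. \emph{Let $(Z,d)$ be a complete metric space and let $J:Z\to(-\infty,\infty]$ be lower semicontinuous and bounded below. If $J(z_0)<\infty$ and $\eta>0$, there is $z\in Z$ such that $J(z)\le J(z_0)$ and $J(z')\ge J(z)-\eta\,d(z,z')$ for all $z'\in Z$.}

\medskip\noindent
\textbf{Borsuk--Ulam theorem} \cite[\S4]{De}. \emph{Let $k\ge2$ and let $U\subset\R^k$ be bounded and open, with $0\in U=-U$. Then every odd continuous map $\partial U\to\R^{k-1}$ has a zero.}

\subsection{Related works and the new points of our approach}

The monotonicity trick was introduced by Struwe \cite{St} and put in abstract form by Jeanjean \cite{J} and Jeanjean \& Toland \cite{JT}. Squassina \cite{Sq} extended it to continuous functionals. For a class of $C^2$ functionals on Hilbert spaces, Lucia \cite{Lu} found critical points for nearby parameters by means of a special deformation lemma. In the lower semicontinuous setting, Szulkin \cite{Sz} proved minimax theorems under the Palais--Smale condition. Such functionals can also be smoothed by the Ekeland--Lasry method, see \cite{BP}, but this requires a semiconvexity that is not assumed here.

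The only proof of Theorems \ref{mpt} and \ref{smt} that we know is the original one, on which the recent work of Yang \& Zhang \cite{YZ} also relies. It starts from two deformation lemmas \cite[Section 3]{BIMM}. At a parameter where the minimax value is differentiable, infinitely many deformations with almost maximal existence times are composed, and the process is controlled in the Hausdorff metric. To show that $c_k\to\infty$, a second minimax scheme is built from the genus and the iteration is carried out again. Of that proof we keep only two elementary steps, reproved below as Proposition \ref{compact} and Lemma \ref{finite}. The rest is replaced by three observations.

\smallskip
\emph{(a) The parameter can be treated as an unknown.} We apply Ekeland's principle to
\[
(\lambda,\gamma)\longmapsto\sup I_\lambda\circ\gamma-M\lambda .
\]
Lowering $\lambda$ lowers $I_\lambda(u)-M\lambda$ at every point where $\Psi(u)>M$. So only points with bounded $\Psi$ can obstruct a descent. This avoids the comparison of two different functionals, which was the obstacle to using Ekeland's principle in \cite[Subsection 1.1]{BIMM}.

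\smallskip
\emph{(b) One can move along segments between maps.} The linearized energy $\lambda\Psi(v)-\Phi(u)-\Phi'(u)(v-u)$ is continuous in $u$, although $I_\lambda$ is not, and it is convex in $v$. Hence a partition of unity produces a competitor $\sigma$, and we move from $\gamma$ straight towards $\sigma$. No deformation of $X$ is needed.

\smallskip
\emph{(c) The divergence of $c_k$ is independent of the existence of critical points.} By $(\Phi_2)$, the radial derivative of $\Phi$ is asymptotically nonpositive along weakly null sequences. Along such sequences $I$ therefore keeps growing beyond the sphere $\|u\|=\rho_0$, and the Borsuk--Ulam theorem finds them in the images of the admissible maps. Conditions $(\Psi_3)$, (IB) and (E) play no role in this step.

\smallskip
Several ingredients are borrowed. Bounding $\Psi$ by a slope in $\lambda$ is Struwe's idea. Ekeland's principle on spaces of maps is classical \cite{AE,Sz}, and convex combinations glued by a partition of unity already underlie the deformations of \cite{Sz,BIMM}. Lemma \ref{select} is Browder's selection argument \cite{Br} with a boundary condition and a symmetry added. The step in (b) is that of the generalized conditional gradient method \cite{MF}. The combination of the Borsuk--Ulam theorem with weakly null sequences comes from the symmetric mountain pass and fountain theorems, see \cite{AR,Ba} and \cite[Chapter 3]{Wi}. Fountain theorems with the monotonicity trick and for Szulkin functionals are proved in \cite{Zou} and \cite{AMS}, respectively. There, high energy on suitable spheres is a hypothesis of the abstract result, whereas we derive what is needed from $(\Psi_2)$, $(\Phi_2)$ and (SMP).

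\section{A selection lemma}

We treat the two geometries together. In the \emph{symmetric case}, where (E) and (SMP) hold, we fix $k\ge1$ and write $\DD,\pi,\Gamma,c$ for $\DD^k,\pi_k,\Gamma_k,c_k$. In the case of (MP), we parametrize paths by $\DD\equiv[-1,1]$, set $\pi(-1)\equiv0$ and $\pi(1)\equiv u_0$, and write $\Gamma,c$ for $\Gamma_0,c_0$. Thus $\Gamma$ consists of the continuous extensions of $\pi$ to $\DD$, required to be odd in the symmetric case. It is a closed convex subset of $C(\DD,X)$ with the supremum norm $\|\cdot\|_\infty$.

\begin{lemma}\label{select}
Let $S(\zeta)$, $\zeta\in\DD$, be nonempty convex subsets of $X$ such that
\begin{itemize}
\item[\rm(i)] for each $v\in X$, the set $\{\zeta\mid v\in S(\zeta)\}$ is open in $\DD$;
\item[\rm(ii)] $\pi(\zeta/|\zeta|)\in S(\zeta)$ for all $\zeta$ in a relatively open set $U_0$ with $\partial\DD\subset U_0\subset\DD\setminus\{0\}$;
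\item[\rm(iii)] in the symmetric case, $S(-\zeta)=-S(\zeta)$ for all $\zeta$.
\end{itemize}
Then there is $\sigma\in\Gamma$ with $\sigma(\zeta)\in S(\zeta)$ for all $\zeta\in\DD$.
\end{lemma}

\begin{proof}
By (i), the compact set $\DD\setminus U_0$ is covered by finitely many open sets of the form $U_i=\{\zeta\mid|\zeta|<1,\ v_i\in S(\zeta)\}$, $1\le i\le N$. Take a continuous partition of unity $\chi_0,\dots,\chi_N$ on $\DD$ with $\operatorname{supp}\chi_i\subset U_i$, and set
\[
\sigma(\zeta)\equiv\chi_0(\zeta)\,\pi(\zeta/|\zeta|)+\sum_{i=1}^N\chi_i(\zeta)\,v_i ,
\]
where the first term is $0$ outside $U_0$. This map is continuous, equals $\pi$ on $\partial\DD$, and satisfies $\sigma(\zeta)\in S(\zeta)$ by convexity. In the symmetric case, replace it by its odd part $\frac12(\sigma(\zeta)-\sigma(-\zeta))$, which has the same properties by (iii), convexity and the oddness of $\pi$.
\end{proof}

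\section{Proof of Theorems \ref{mpt} and \ref{smt}}

We begin with the compactness of bounded almost critical sequences, following \cite[Proposition 4.1]{BIMM}.

\begin{prop}\label{compact}
Assume $(\Psi_1)$, $(\Psi_3)$, $(\Phi_1)$ and $(\Phi_2)$. Let $\{u_j\}\subset D(\Psi)$ be bounded in $X$, let $0<\lambda_j\to\lambda\in(0,\infty)$ and $0\le\e_j\to0$, and suppose that
\begin{equation}\label{almost}
\lambda_j\big(\Psi(v)-\Psi(u_j)\big)-\Phi'(u_j)(v-u_j)\ge-\e_j\qquad\text{whenever }\|v-u_j\|<1 .
\end{equation}
Then, along a subsequence, $u_j$ converges strongly to a critical point $u$ of $I_\lambda$, and $I_{\lambda_j}(u_j)\to I_\lambda(u)$.
\end{prop}

\begin{proof}
Pass to a subsequence $u_j\rightharpoonup u$ given by $(\Phi_2)$, and fix $v\in D(\Psi)$. Testing \eqref{almost} at the point $u_j+(v-u_j)/(1+\|v-u_j\|)$ and using convexity, we obtain
\[
\lambda_j\big(\Psi(v)-\Psi(u_j)\big)-\Phi'(u_j)(v-u_j)\ge-\e_j\big(1+\|v-u_j\|\big).
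\]
The right-hand side tends to $0$. Since $\Psi$ is weakly lower semicontinuous by $(\Psi_1)$, condition $(\Phi_2)$ yields
\[
\lambda\Psi(u)\le\lambda\liminf_{j\to\infty}\Psi(u_j)\le\lambda\limsup_{j\to\infty}\Psi(u_j)\le\lambda\Psi(v)-\Phi'(u)(v-u).
\]
Hence $u\in D(\Psi)$ and $u$ is critical for $I_\lambda$. The choice $v=u$ gives $\Psi(u_j)\to\Psi(u)$. Therefore $u_j\to u$ by $(\Psi_3)$, and the energies converge by $(\Phi_1)$.
\end{proof}

Because $\Psi\ge0$, the value $I_\lambda(u)$ is nondecreasing in $\lambda$. So each of (MP) and (SMP) implies
\begin{equation}\label{geom}
I(u)\ge\alpha_0\quad\text{if }\|u\|=\rho_0,\qquad\quad
I_\lambda\circ\pi\le0\quad\text{if }1\le\lambda\le1+\bar\e .
\end{equation}
Moreover, since $\Phi$ is continuous,
\begin{equation}\label{bdd}
\Psi\text{ is bounded on every compact set on which some }I_\lambda\text{ is bounded above.}
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 4.2]{BIMM}}]\label{finite}
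Under $(\Psi_1)$, $(\Phi_1)$ and either {\rm(MP)} or {\rm(SMP)}, we have $\alpha_0\le c<\infty$.
\end{lemma}

\begin{proof}
The image of any $\gamma\in\Gamma$ is connected and contains both $0$ and a point of norm greater than $\rho_0$. Thus $c\ge\alpha_0$ by \eqref{geom}. The map $\zeta\mapsto|\zeta|\,\pi(\zeta/|\zeta|)$, extended by $0$ at the origin, belongs to $\Gamma$. On its image $\Psi\le\sup\Psi\circ\pi<\infty$, by $(\Psi_1)$, \eqref{geom} and \eqref{bdd}. Hence $c<\infty$.
\end{proof}

The next result is our form of the monotonicity trick. Its point is that the bound on $\Psi$ does not depend on $\e$.

\begin{thm}\label{trick}
Assume $(\Psi_1)$, $(\Phi_1)$, and either {\rm(MP)} or both {\rm(E)} and {\rm(SMP)}. For each $\delta\in(0,\bar\e]$ there is $M>0$ with the following property. If $0<\e<\min\{1,c/(M+1)\}$, then there exist $\lambda\in[1,1+\delta]$ and $u\in X$ such that
\begin{gather}
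\Psi(u)\le M+1,\qquad c-(M+1)\e\le I_\lambda(u)\le c+\delta,\label{concl1}\\
\lambda\big(\Psi(v)-\Psi(u)\big)-\Phi'(u)(v-u)\ge-(M+1)\e\qquad\text{whenever }\|v-u\|<1.\label{concl2}
\end{gather}
\end{thm}

\begin{proof}
Choose $\gamma_*\in\Gamma$ with $\sup I\circ\gamma_*<c+\delta$. By \eqref{bdd}, $\Psi\circ\gamma_*$ is bounded, so there is $h\in(0,\delta]$ with $\sup I_{1+h}\circ\gamma_*<c+\delta$. Set $M\equiv\delta/h$ and let $\e$ be as in the statement.

\medskip\noindent
\textbf{Step 1:} \emph{choice of $\lambda$ and $\gamma$.}

\smallskip
The space $[1,1+h]\times\Gamma$ is complete for the distance $\max\{|\lambda-\lambda'|,\|\gamma-\gamma'\|_\infty\}$. On it, define
\[
J(\lambda,\gamma)\equiv\sup_{\DD}I_\lambda\circ\gamma+M(1+h-\lambda).
\]
As a supremum of lower semicontinuous functions, $J$ is lower semicontinuous. Also, $J\ge c$ and $J(1+h,\gamma_*)<c+\delta$. Ekeland's principle provides a pair $(\lambda,\gamma)$, fixed from now on, such that $J(\lambda,\gamma)<c+\delta$ and
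\begin{equation}\label{ekeland}
J(\lambda',\gamma')\ge J(\lambda,\gamma)-\frac\e2\max\big\{|\lambda'-\lambda|,\|\gamma'-\gamma\|_\infty\big\}\qquad\text{for all }(\lambda',\gamma').
\end{equation}
Since $J(1,\cdot)\ge c+Mh=c+\delta$, we have
\begin{equation}\label{level}
\lambda>1,\qquad c\le m\equiv\sup_{\DD}I_\lambda\circ\gamma<c+\delta .
\end{equation}
In particular, $\Psi\circ\gamma$ is bounded by \eqref{bdd}.

For $u\in\gamma(\DD)$ and $v\in X$, put
\[
Q(u,v)\equiv\lambda\Psi(v)-\Phi(u)-\Phi'(u)(v-u)+\e\big(M-\Psi(u)\big),
\]
and for $\zeta\in\DD$ let
\[
S(\zeta)\equiv\big\{v\in X\ \big|\ \|v-\gamma(\zeta)\|<1,\ \ Q(\gamma(\zeta),v)<m-\e\big\}.
\]

\medskip\noindent
\textbf{Step 2:} \emph{$S(\zeta)$ is empty for some $\zeta\in\DD$.}

\smallskip
Suppose not. We verify the hypotheses of Lemma \ref{select}. The function $Q$ is convex in $v$, so each $S(\zeta)$ is convex. It is upper semicontinuous in $u$, because $\Psi(u)$ enters with a negative sign, and this gives (i). In the symmetric case $Q(-u,-v)=Q(u,v)$ and $\gamma$ is odd, which gives (iii). For (ii), let $\zeta\ne0$, $u=\gamma(\zeta)$ and $v=\pi(\zeta/|\zeta|)$. Then $\lambda\Psi(v)\le\Phi(v)$ by \eqref{geom}, so
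\[
Q(u,v)\le\e M+\big[\Phi(v)-\Phi(u)-\Phi'(u)(v-u)\big].
\]
The bracket and $\|v-u\|$ are continuous in $\zeta$ and vanish on $\partial\DD$. Since $\e M<c-\e\le m-\e$, we get $v\in S(\zeta)$ for $\zeta$ near $\partial\DD$, as required.

Let $\sigma\in\Gamma$ be given by Lemma \ref{select}, and set
\[
\lambda_t\equiv\lambda-\e t,\qquad\gamma_t\equiv(1-t)\gamma+t\sigma .
\]
Since $\lambda>1$, for small $t>0$ the pair $(\lambda_t,\gamma_t)$ lies in $[1,1+h]\times\Gamma$, at distance at most $t$ from $(\lambda,\gamma)$. Omitting the argument $\zeta$, we have
\begin{align*}
\lambda_t\Psi(\gamma_t)&\le(\lambda-\e t)(1-t)\Psi(\gamma)+t\lambda\Psi(\sigma)\\
&=(1-t)\lambda\Psi(\gamma)+t\big(\lambda\Psi(\sigma)-\e\Psi(\gamma)\big)+\e t^2\Psi(\gamma),\\[1mm]
\Phi(\gamma_t)&=\Phi(\gamma)+t\,\Phi'(\gamma)(\sigma-\gamma)+o(t).
\end{align*}
Both remainders are $o(t)$ uniformly on $\DD$. Indeed, $\Psi\circ\gamma$ is bounded, and the function $(s,\zeta)\mapsto\Phi'(\gamma_s(\zeta))(\sigma(\zeta)-\gamma(\zeta))$ is uniformly continuous on $[0,1]\times\DD$. Subtracting, and adding $\e Mt$, we find that uniformly on $\DD$
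\[
I_{\lambda_t}(\gamma_t)+\e Mt\le(1-t)I_\lambda(\gamma)+t\,Q(\gamma,\sigma)+o(t)\le m-\e t+o(t).
\]
Thus $J(\lambda_t,\gamma_t)\le J(\lambda,\gamma)-\e t+o(t)$, which contradicts \eqref{ekeland} for small $t$.

\medskip\noindent
\textbf{Step 3:} \emph{conclusion.}

\smallskip
Take $\zeta$ with $S(\zeta)=\emptyset$ and let $u\equiv\gamma(\zeta)$. If $\|v-u\|<1$, then $Q(u,v)\ge m-\e$, that is,
\[
\lambda\big(\Psi(v)-\Psi(u)\big)-\Phi'(u)(v-u)+(M+1)\e\ \ge\ \big(m-I_\lambda(u)\big)+\e\Psi(u).
\]
The two terms on the right are nonnegative, so \eqref{concl2} holds. The choice $v=u$ shows that each of them is at most $(M+1)\e$. Together with \eqref{level}, this gives \eqref{concl1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mpt} and of the existence part of Theorem \ref{smt}]
Fix $\delta\in(0,\bar\e]$ and apply Theorem \ref{trick} along a sequence $\e\to0$. The resulting points are bounded in $X$ by \eqref{concl1} and $(\Psi_2)$, and a subsequence of the parameters converges to some $\lambda_\delta$. Proposition \ref{compact} yields a critical point $u_\delta$ of $I_{\lambda_\delta}$, with
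\[
1\le\lambda_\delta\le1+\delta,\qquad c\le I_{\lambda_\delta}(u_\delta)\le c+\delta .
\]
By (IB), the family $\{u_\delta\}$ is bounded. Applying Proposition \ref{compact} along a sequence $\delta\to0$, now with $\e_j=0$, we obtain a critical point of $I$ at level $c$.
\end{proof}

It remains to show that the symmetric minimax values diverge.

\begin{thm}\label{diverge}
Assume $(\Psi_1)$, $(\Psi_2)$, $(\Phi_1)$, $(\Phi_2)$ and {\rm(SMP)}. Then $c_k\to\infty$ as $k\to\infty$.
\end{thm}

\begin{proof}
Otherwise there are $b>0$ and, for infinitely many $k\ge2$, maps $\gamma_k\in\Gamma_k$ with
\begin{equation}\label{below}
\sup_{\DD^k}I\circ\gamma_k<b .
\end{equation}
We consider only these $k$. By $(\Psi_2)$, we can fix $R\ge2\rho_0$ such that $\Psi(u)\ge2b$ whenever $\|u\|=R$.

The closed linear span $Y$ of the compact sets $\gamma_k(\DD^k)$ is separable. Let $\{y_i\}$ be dense in $Y$, and use the Hahn--Banach theorem to choose $\ell_i\in X^*$ with $\|\ell_i\|\le1$ and $\ell_i(y_i)=\|y_i\|$. Then $\|y\|=\sup_i\ell_i(y)$ for every $y\in Y$. Apply the Borsuk--Ulam theorem to the odd map $(\ell_1,\dots,\ell_{k-1})\circ\gamma_k$ on the boundary of
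\[
U_k\equiv\big\{\zeta\in\R^k\ \big|\ |\zeta|<1,\ \|\gamma_k(\zeta)\|<R\big\}.
\]
We obtain $\zeta_k\in\partial U_k$ such that $u_k\equiv\gamma_k(\zeta_k)\in D(\Psi)$ satisfies $\ell_i(u_k)=0$ for all $i<k$. We have $\|u_k\|\le R$, and either $\|u_k\|=R$ or $|\zeta_k|=1$. In the second case $u_k=\pi_k(\zeta_k)$. Hence, by (SMP),
\begin{equation}\label{alt}
\rho_0<\|u_k\|\le R,\qquad\text{and either}\quad\|u_k\|=R\quad\text{or}\quad I(u_k)<0 .
\end{equation}

We compare $u_k$ with $t_ku_k$, where $t_k\equiv\rho_0/\|u_k\|\in[\rho_0/R,1)$. By the mean value theorem, there is $z_k=s_ku_k$ with $s_k\in(t_k,1)$ such that
\[
\Phi(u_k)-\Phi(t_ku_k)=\frac{1-t_k}{s_k}\,\Phi'(z_k)z_k,\qquad 0<\frac{1-t_k}{s_k}\le\frac R{\rho_0}.
\]
Pass to a subsequence $z_k\rightharpoonup z$ given by $(\Phi_2)$. Then $z\in Y$ and $\ell_i(z)=0$ for every $i$, so $z=0$. The inequality in $(\Phi_2)$ with $v=0$ now reads $\limsup_k\Phi'(z_k)z_k\le0$. Consequently
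\[
\Phi(u_k)-\Phi(t_ku_k)<\alpha_0\qquad\text{for large }k .
\]
On the other hand, $I(t_ku_k)\ge\alpha_0$ by \eqref{geom}, and $\Psi(t_ku_k)\le t_k\Psi(u_k)$ by $(\Psi_1)$. For large $k$ it follows that
\begin{align*}
I(u_k)&=I(t_ku_k)+\big[\Psi(u_k)-\Psi(t_ku_k)\big]-\big[\Phi(u_k)-\Phi(t_ku_k)\big]\\
&>(1-t_k)\Psi(u_k)\ge0 .
\end{align*}
By \eqref{alt}, this forces $\|u_k\|=R$. But then $t_k\le1/2$ and $\Psi(u_k)\ge2b$, so the same inequality gives $I(u_k)>b$, contrary to \eqref{below}.
\end{proof}

This completes the proof of Theorem \ref{smt}.

\end{document}
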